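# The Yang-Lee Edge of the Yang-Lee Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the analytic structure, in the fugacity $z$, of the grand-canonical partition function which the Thermodynamic Bethe Ansatz assigns to the two-dimensional Yang-Lee model. At every inverse temperature $\beta$ the pressure is analytic in the plane cut along $(-\infty,-R(\beta)]$, with a square-root branch point at the end of the cut. The zeros of the truncated partition function become uniformly distributed on the exact circle $|z|=R(\beta)$, and we compute their deviation from it at large order. Contrary to the law $R=e^\beta-1$ proposed by Mussardo, Bonsignori and Trombettoni, the radius does not vanish at high temperature. It tends to $1/4$, with a correction of order $\log^{-4}(1/\beta)$ whose coefficient is fixed by a critical value of the Eisenstein series $E_4$. We also obtain the low-temperature expansion of the radius, and extend the circle law to a class of diagonal scattering theories.

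## I. Introduction

The convergence of a cluster expansion is often decided at unphysical values of the fugacity. Since the work of Yang and Lee [1], the singularities responsible have been understood through the complex zeros of the partition function. Integrable field theories are a natural place to locate them exactly, because their pressure follows from the $S$-matrix through the Thermodynamic Bethe Ansatz (TBA) [2,3]. The simplest interacting example is the Yang-Lee model [4,5], which has a single particle.

Mussardo, Bonsignori and Trombettoni [6] studied this model by truncating the fugacity series of its partition function, a method they called the Truncated Series Approach. They computed 24 coefficients, extrapolated them to order 500, and found zeros on approximate circles. Their fit for the radius was $R(\beta)=e^\beta-1$. They argued that its vanishing as $\beta\to0$ distinguishes the model from a free theory.

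They also raised two questions. Do the circles occur in other integrable theories? And can the pressure be continued to the whole plane through a single distribution, as the Infinite Product Approach does for free gases?

Related work has established existence and uniqueness for real TBA equations [7], expanded the free energy in trees [8], and studied imaginary chemical potentials numerically [9]. Branch points at negative fugacity are a familiar feature of repulsive gases [10], and are explicit in excluded-volume and mean-field models [11]. To our knowledge, the radius and the analytic continuation have not been determined for the Yang-Lee model. We prove the following.

- The limiting curve of the zeros is exactly a circle (Theorem 1).
- Its radius satisfies $e^\beta/4<R(\beta)<e^\beta$ and tends to $1/4$ as $\beta\to0$. We find the leading corrections at both ends of the temperature range. The fitted law fails at both (Theorem 2).
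- The pressure continues to a cut plane, where it is the logarithmic potential of one fugacity-independent real density (Theorem 3).
- The circle law, with a radius bounded away from zero, holds in many other diagonal theories (Theorem 4).

Several of the ideas we use have precedents. The accumulation of zeros of partial sums on the circle of convergence goes back to Jentzsch and Szegő [12]. Section III adapts to an integral equation the square-root mechanism known for finite positive systems [13]. Section VI uses a recursion which preserves a half-plane, in the spirit of Heilmann and Lieb [14]. The Weierstrass profile and the quartic scale of Section V appear in the exact solution for random trees between two walls by Bouttier, Di Francesco and Guitter [15]. Finally, a branch point at $z=-1/4$ can be read off the $\beta=0$ formula of [6] itself.

Section II recalls the TBA equations and Section III constructs the edge singularity. Sections IV and V deal with the zeros and their radius, Section VI with the analytic continuation, and Section VII with other theories. Section VIII contains the conclusions, and two calculations are placed in the Appendices.

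## II. Partition function of the Yang-Lee model

We set the mass to 1. The $S$-matrix of [5] gives the kernel

$$K(\theta)=\frac{\sqrt3}{2\pi}\,\frac{\cosh\theta}{\cosh^2\theta-\frac14},\qquad \int K(\theta)e^{ik\theta}d\theta=\frac{\cosh(\pi k/6)}{\cosh(\pi k/2)} .$$

It is positive, even, decreasing in $|\theta|$ and exponentially small at infinity. It satisfies $|K'|+|K''|\le AK$ for a constant $A$, and

$$\int K=1,\qquad D\equiv\frac12\int\theta^2K=\frac{\pi^2}{9},\qquad K(0)=\frac{2}{\sqrt3\,\pi}.$$

We write $Kf$ for the convolution, $\mathcal B$ for the Banach space of bounded continuous complex functions of $\theta$, and $C$ for constants which may change from line to line.

Put $w=e^{-\beta\cosh\theta}$ and write the pseudo-energy as $\epsilon=\beta\cosh\theta+g$. The TBA equations are

$$g=KL,\qquad L=\log\left(1+zwe^{-g}\right). \tag{1}$$

The pressure $p$ and the partition function in a volume $V$ are given by

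$$F(z)\equiv\beta p(z)=\int\frac{d\theta}{2\pi}\cosh\theta\,L(\theta,z),\qquad \Omega(z)=e^{VF(z)}. \tag{2}$$

As in [6], we take (1) and (2) as the definition of $\Omega$. The truncated partition function $\Omega_N$ is the Taylor polynomial of $\Omega$ of degree $N$.

## III. The edge singularity

### A. Sign of the coefficients

Set $t=-z$, $u=-L$ and $v=-g$. Then (1) becomes

$$v=Ku,\qquad u=-\log(1-y),\qquad y=twe^{v}, \tag{3}$$

and we define $Q=y/(1-y)$.

These equations determine $u,v,y,Q$ recursively as power series in $t$ without constant term. All coefficients $u_n,v_n,y_n,Q_n$ are strictly positive, even and decreasing in $|\theta|$, since sums, products and convolutions preserve these properties. Moreover $u_n\le C_nw$. In particular

$$F(z)=\sum_{n\ge1}(-1)^{n-1}f_nz^n,\qquad f_n=\int\frac{d\theta}{2\pi}\cosh\theta\,u_n>0 .$$

We define $R=R(\beta)$ as the radius of convergence of $\sum v_n(0)t^n$, which is that of $v$ in $\mathcal B$. Equation (8) will show that it is also the radius of convergence of $F$.

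**Lemma 1.** *Let $t>0$. If some $\bar u\ge0$ in $\mathcal B$ satisfies $1-e^{-\bar u}\ge twe^{K\bar u}$, then $t\le R$.*

*Proof.* Consider the iterates

$$u^{(0)}=0,\qquad u^{(k+1)}=-\log\big(1-twe^{Ku^{(k)}}\big). \tag{4}$$

They are power series with non-negative coefficients, and $u^{(k)}$ agrees with $u$ through order $k$. By induction they converge at the given $t$ and satisfy $u^{(k)}\le\bar u$. Hence $\sum u_nt^n\le\bar u$ and $\sum v_n(0)t^n\le(K\bar u)(0)<\infty$. ∎

The choice $\bar u=\log2$ gives $R\ge e^\beta/4$.

### B. The solution at $t=R$

Let $0<t<R$. Since $(Ku)(0)=v(0)$ is finite, $y<1$ almost everywhere, so $y\le1$ everywhere by continuity. As $y(0)$ increases strictly with $t$, in fact $\sup y=y(0)<1$. This means $v(0)<\beta-\log t$. Therefore $R$ is finite and the series for $v$ converges in $\mathcal B$ on the closed disc $|t|\le R$. A star will denote values at $t=R$.

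For $t<R$ the positive function $\dot v=t\,\partial_tv$ satisfies

$$\dot v=K\big[Q\,(1+\dot v)\big]. \tag{5}$$

If $m$ is its minimum on $[0,1]$, then $m\ge K(1)(1+m)\int_0^1Q$. By monotone convergence,

$$\int_0^1Q_*\,d\theta\le\frac1{K(1)}. \tag{6}$$

The function $y_*$ is Lipschitz, because $|v'|\le Av$. If $y_*(0)$ were 1, the integral in (6) would diverge. Hence

$$\sup y_*<1,\qquad R<e^\beta .$$

It follows that the map $\mathcal T(t,v)=-K\log(1-twe^v)$ is holomorphic near $(t,v(t))$ for every $|t|\le R$. So is $F$, regarded as a function of $(t,v)$. The $v$-derivative of $\mathcal T$ is the operator $G_tf=K(Qf)$. It is compact on $\mathcal B$ by the Arzelà-Ascoli theorem, since $|Q|\le Cw$. Thus the implicit function theorem continues $v$ analytically wherever $1-G_t$ is injective.

### C. The branch point

A series with positive coefficients is singular at the positive point of its circle of convergence (Pringsheim's theorem). Hence 1 is an eigenvalue of $G_R$.

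For $0<t\le R$, the non-zero eigenvalues of $G_t$ are those of the symmetric Hilbert-Schmidt operator $Q^{1/2}KQ^{1/2}$, whose kernel is strictly positive. By the Perron-Frobenius theorem [16], the largest eigenvalue $\lambda_t$ is simple and its eigenfunction $\chi_t$ is positive. For $t<R$, integrating (5) against $Q\chi_t$ gives

$$\int Q\chi_t\,\dot v=\lambda_t\int Q\chi_t\,(1+\dot v),$$

so $\lambda_t<1$. By continuity $\lambda_R=1$. Writing $\chi=\chi_R$, we have

$$K(Q_*\chi)=\chi>0. \tag{7}$$

The kernel of $1-G_R$ is spanned by $\chi$, and its range is $\{f:\int Q_*\chi f=0\}$.

Near the singular point put

$$t=Re^{-\tau},\qquad v=v_*-s\chi+h,\qquad \int Q_*\chi h=0 .$$

The derivative of $v-\mathcal T$ with respect to $(\tau,h)$ is $(\tau,h)\mapsto\tau\,G_R1+(1-G_R)h$. It is invertible, because $\int Q_*\chi\,G_R1=\int Q_*\chi>0$. Therefore all nearby solutions lie on a holomorphic curve $\tau(s),h(s)$, and both functions are $O(s^2)$ by (7).

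With $\delta=v-v_*-\tau$ we have

$$u-u_*=Q_*\delta+\tfrac12Q_*(1+Q_*)\delta^2+O(w\|\delta\|^3).$$

Integrating $v-v_*=K(u-u_*)$ against $Q_*\chi$ gives

$$\tau\int Q_*\chi=\frac{s^2}{2}\int Q_*(1+Q_*)\chi^3+O(s^3).$$

Hence $s=s_0\sqrt{1-t/R}+\dots$ is a holomorphic function of $\sqrt{1-t/R}$. Here $s_0>0$, since $v<v_*$ for $0<t<R$. We obtain a convergent expansion in powers of $\sqrt{1+z/R}$, with real coefficients:

$$F(z)=F(-R)+B\sqrt{1+z/R}+\dots,\qquad B=s_0\int\frac{d\theta}{2\pi}\cosh\theta\,Q_*\chi>0. \tag{8}$$

**The rest of the circle.** If $|t|=R$ and $t\ne R$, then $|Q|<Q_*$ at every $\theta$, because all the $Q_n$ are positive. For a solution of $f=G_tf$, eq. (7) gives $\int Q_*\chi|f|\le\int|Q|\chi|f|$, so $f=0$. Thus $-R$ is the only singularity on the circle $|z|=R$, and $F$ is holomorphic in a larger disc slit along the negative axis beyond $-R$.

## IV. Distribution of the zeros in the Truncated Series Approach

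**Theorem 1.** *Fix $\beta,V>0$. For large $N$, all $N$ zeros of $\Omega_N$ lie in the annulus $R<|z|<R\,N^{2/N}$, and their arguments become uniformly distributed as $N\to\infty$. For each $\varepsilon>0$, the zeros with argument $|\vartheta|\le\pi-\varepsilon$ satisfy*

$$N\log\frac{|z|}{R}=\frac32\log N+\log\left[\frac{4\sqrt\pi\,\cos(\vartheta/2)}{VB}\,\frac{|\Omega(Re^{i\vartheta})|}{\Omega(-R)}\right]+O\!\left(\frac{\log N}{N}\right). \tag{9}$$

*Proof.* Put $\xi=-z/R$ and $\omega(\xi)=\Omega(z)/\Omega(-R)=\sum c_n\xi^n$, with partial sums $\omega_N$. By Section III, there is $r>1$ such that $\omega$ is holomorphic, bounded and free of zeros in the disc $|\xi|\le r$ slit along $[1,r]$. On the slit,

$$\operatorname{Im}\omega(s+i0)=-VB\sqrt{s-1}\,\big(1+O(s-1)\big).$$

Cauchy's formula and Laplace's method give

$$c_n=\frac1\pi\int_1^r\frac{\operatorname{Im}\omega(s+i0)}{s^{n+1}}\,ds+O(r^{-n})=-\frac{b}{n^{3/2}}\big(1+O(1/n)\big),\qquad b=\frac{VB}{2\sqrt\pi}.$$

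**The annulus.** Since $\omega_N\to\omega$ uniformly on $|\xi|\le1$, there are no zeros there for large $N$. For $\varrho=|\xi|\ge N^{2/N}$ we use

$$(\xi-1)\,\omega_N(\xi)=c_N\xi^{N+1}+\sum_{n=1}^N(c_{n-1}-c_n)\xi^n-c_0,\qquad c_{n-1}-c_n=O(n^{-5/2}).$$

The constant term and the terms with $n\le N/8$ contribute $O(\varrho^{N/8})=O(\varrho^NN^{-7/4})$. The rest of the sum is at most

$$\frac{CN^{-5/2}\varrho^N}{1-1/\varrho}=O\!\left(\frac{\varrho^NN^{-3/2}}{\log N}\right).$$

Both are negligible compared with $|c_N|\varrho^{N+1}$, so this region has no zeros either.

**The angles.** For $N\ge k$, the moment $\sum_l\xi_l^{-k}$ of the zeros depends only on $c_0,\dots,c_k$. Since $|\xi_l|\to1$ uniformly, $N^{-1}\sum_le^{-ik\arg\xi_l}\to0$ for each $k\ge1$. This is Weyl's criterion for uniform distribution.

**The shape.** For $\xi$ in the annulus with $|\arg\xi|\ge\varepsilon$, the same contour gives

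$$\begin{aligned}\omega(\xi)-\omega_N(\xi)&=\frac{\xi^{N+1}}\pi\int_1^r\frac{\operatorname{Im}\omega(s+i0)}{s^{N+1}(s-\xi)}\,ds+O(|\xi/r|^{N})\\&=-\frac{b}{N^{3/2}}\,\frac{\xi^{N+1}}{1-\xi}\,\big(1+O(1/N)\big).\end{aligned}$$

Set $\omega_N(\xi)=0$, take the logarithm of the modulus, and use $|\xi|=1+O(\log N/N)$. This yields (9). ∎

The angular dependence in (9) accounts for the curves being only approximately circular at finite order. It disappears as $1/N$.

## V. The radius of the zeros

Let $E_4(q)=1+240\sum_{n\ge1}n^3q^n/(1-q^n)$ and define

$$e_*=-\min_{-1<q<0}E_4(q).$$

Appendix A shows that the minimum exists and that $e_*>0$. The first terms of the series give $e_*\simeq7.2$.

**Theorem 2.** *The function $\log R(\beta)$ is concave, and $e^{-\beta}R(\beta)$ increases strictly from $1/4$ to $1$ on $0<\beta<\infty$. Moreover*

$$\log R(\beta)=\beta-\zeta(\tfrac32)\sqrt{\frac{8}{3\pi\beta}}+\frac{8}{3\beta}+O(\beta^{-3/2}),\qquad\beta\to\infty, \tag{10}$$

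$$R(\beta)=\frac14+\big(e_*+o(1)\big)\left(\frac{\pi^2}{6\log(2/\beta)}\right)^{4},\qquad\beta\to0. \tag{11}$$

The proof occupies the next three subsections.

### A. A variational formula at finite $\beta$

Define

$$j(a,b)=a\log\frac{2a}{a+b}+b\log\frac{2b}{a+b},\qquad 0\le j(a,b)\le(a+b)\log2 .$$

We claim that

$$\log 4R(\beta)=\min_P\left\{\beta\int P\cosh\theta\,d\theta+\int j(P,KP)\,d\theta\right\}, \tag{12}$$

where $P$ runs over bounded probability densities with $\int P\cosh\theta<\infty$.

Indeed, at $t=R$ eq. (3) reads $\log R=\beta\cosh\theta+\log y_*+K\log(1-y_*)$. Averaging with $P$ gives

$$\log4R=\beta\int P\cosh\theta+\int\Big[P\log(2y_*)+(KP)\log\big(2(1-y_*)\big)\Big].$$

Maximising over the value of $y_*$ shows that the bracket is at most $j(P,KP)$, with equality when $P/KP=Q_*$. By (7), equality holds for $P\propto Q_*\chi$. This proves (12).

Thus $\log R-\beta$ is an attained minimum of strictly increasing affine functions of $\beta$. It is therefore concave and strictly increasing. Its limits follow from (10) and (11).

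### B. The limit $\beta\to\infty$

Put $\gamma=K(0)\sqrt{2\pi/\beta}=\sqrt{8/(3\pi\beta)}$. The expansion $\mathrm{Li}_{3/2}(e^{-a})=\zeta(\tfrac32)-2\sqrt{\pi a}+O(a)$ holds uniformly for $a>0$, and gives

$$H(\gamma)\equiv\inf_{a>0}\big[a+\gamma\,\mathrm{Li}_{3/2}(e^{-a})\big]=\zeta(\tfrac32)\gamma-\pi\gamma^2+O(\gamma^3).$$

**Lower bound.** Take $\bar u=-\log(1-e^{-a-\beta(\cosh\theta-1)})$. Expanding the logarithm and using $\cosh\theta-1\ge\theta^2/2$, we find

$$K\bar u\le K(0)\int\bar u\le\gamma\,\mathrm{Li}_{3/2}(e^{-a}).$$

Lemma 1 then gives $\log R\ge\beta-H(\gamma)$.

**Upper bound.** Put $a=-\log y_*(0)>0$, so that $\beta-\log R=a+v_*(0)$. Since $R\ge e^\beta/4$, we have $v_*\le\log4$, and hence $|v_*''|\le Av_*\le2A$. As $v_*$ is even, it follows that

$$y_*\ge\exp\big[-a-(\beta+2A)(\cosh\theta-1)\big].$$

By Laplace's method, $\int K(\theta)e^{-x(\cosh\theta-1)}d\theta=K(0)\sqrt{2\pi/x}\,(1+O(1/x))$ for $x\ge1$. Therefore

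$$v_*(0)=\sum_{n\ge1}\frac1n\int K(\theta)\,y_*^n\,d\theta\ \ge\ \gamma\,(1-C/\beta)\,\mathrm{Li}_{3/2}(e^{-a}).$$

Hence $\log R\le\beta-H\big(\gamma(1-C/\beta)\big)$. The two bounds prove (10).

### C. The limit $\beta\to0$

The driving term now acts as a pair of walls at $\theta=\pm\Lambda$, with $\Lambda=\log(2/\beta)$. Appendix A constructs smooth even functions $\phi$ and $\psi>0$ on $(-1,1)$ such that

$$\phi''=\phi^2+\kappa,\qquad\psi''=2\phi\psi,\qquad\int\psi=1,\qquad\int\psi\phi^2=\kappa,\qquad\kappa=\frac{\pi^4e_*}{4}. \tag{13}$$

In terms of $d=1-|s|$, the function $\phi(s)$ is $O(d^{-2})$, while $\psi$ is analytic at the endpoints and vanishes there exactly as $d^4$. Fix $0<\varepsilon<1$.

**Lower bound.** For real $f\in\mathcal B$ with $\sup f<\log2$, Lemma 1 with $\bar u=\log2-f$ gives

$$\log4R\ge\inf_\theta\big[\beta\cosh\theta+Kf+\log(2-e^f)\big].$$

Let $W=(1+2\varepsilon)\Lambda$. Choose a smooth compactly supported $\tilde\phi$ which equals $\phi$ for $|s|\le(1+\varepsilon)/(1+2\varepsilon)$, and set $f(\theta)=DW^{-2}\tilde\phi(\theta/W)$. Then

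$$Kf=f+Df''+O(W^{-6}),\qquad\log(2-e^f)=-f-f^2+O(W^{-6}),$$

so that, uniformly in $\theta$,

$$Kf+\log(2-e^f)=D^2W^{-4}(\tilde\phi''-\tilde\phi^2)+O(W^{-6}).$$

For $|\theta|\le(1+\varepsilon)\Lambda$ this equals $D^2\kappa W^{-4}+O(W^{-6})$. For larger $|\theta|$ it is bounded, while $\beta\cosh\theta\ge e^{\varepsilon\Lambda}$. Hence

$$\liminf_{\beta\to0}\Lambda^4\log4R\ge\frac{D^2\kappa}{(1+2\varepsilon)^{4}}.$$

**Upper bound.** Now let $W=(1-\varepsilon)\Lambda$, extend $\psi$ by zero, and insert $P(\theta)=W^{-1}\psi(\theta/W)$ in (12). The first term is at most $2e^{-\varepsilon\Lambda}$.

The extended $\psi$ has a Lipschitz third derivative, so

$$KP=W^{-1}\big[\psi+DW^{-2}\psi''+O(W^{-4})\big].$$

For $|\theta|\le W-1$, that is for $Wd\ge1$, this gives

$$\frac{KP}{P}-1=\frac{2D\phi}{W^2}+O\big((Wd)^{-4}\big)=O\big((Wd)^{-2}\big).$$

The function $j$ is homogeneous of degree one, and $j(1,1+x)=x^2/4+O(|x|^3)$. This region therefore contributes at most

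$$\frac{D^2}{W^4}\int\psi\phi^2+\frac{C}{W^6}\int_{1/W}^1\frac{dx}{x^2}=\frac{D^2\kappa}{W^4}+O(W^{-5}).$$

For $|\theta|>W-1$ we use $j\le(P+KP)\log2$. Since $P\le CW^{-5}(W-|\theta|)_+^4$ and $K$ decays exponentially, this region contributes $O(W^{-5})$. Hence

$$\limsup_{\beta\to0}\Lambda^4\log4R\le\frac{D^2\kappa}{(1-\varepsilon)^{4}}.$$

Letting $\varepsilon\to0$ proves (11), because $D^2\kappa/4=e_*(\pi^2/6)^4$. This completes the proof of Theorem 2. ∎

### D. Remarks

**Order of the limits.** The argument of [6] for a vanishing radius rests on the behaviour $F\propto1/\beta$. This behaviour is correct. Appendix B shows that

$$\lim_{\beta\to0}\beta f_n=\frac{1}{2\pi n^2}\binom{2n}{n}. \tag{14}$$

At fixed $N$ it implies

$$\lim_{\beta\to0}\Omega_N(\pi\beta x/V)=\sum_{n=0}^N\frac{x^n}{n!},$$

so the zeros of a fixed truncation do shrink in proportion to $\beta$. However, the same happens for the free fermion, where $\beta f_n\to1/(\pi n^2)$. The shrinking is thus an effect of the truncation, and the limits $N\to\infty$ and $\beta\to0$ do not commute. The effect of the interaction is to replace the limiting radius 1 of the free theory by $1/4$.

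**Zero chemical potential.** By Theorem 2 there is a unique $\beta_c\in(0,\log4)$ with $R(\beta_c)=1$. The expansion of the ground-state energy $-F(1)$ in the number of particles converges precisely for $\beta\ge\beta_c$.

## VI. Infinite Product Approach

**Theorem 3.** *The function $F$ extends holomorphically to $\mathcal D=\mathbb C\setminus(-\infty,-R]$, and for every $z>0$ it is given by the real solution of (1). There is a strictly positive, real-analytic function $\mathcal N$ on $(R,\infty)$ such that, with $\eta=\mathcal N'$,*

$$F(z)=\int_R^\infty\frac{z}{x+z}\,\mathcal N(x)\,\frac{dx}{x}=\int_R^\infty\eta(x)\log\Big(1+\frac zx\Big)dx,\qquad z\in\mathcal D. \tag{15}$$

*The last integral is improper at infinity. At the edge,*

$$\eta(x)\sim\frac{B}{2\pi\sqrt{R\,(x-R)}},\qquad x\downarrow R. \tag{16}$$

The edge exponent is therefore $\sigma=-1/2$ at every temperature, as in the one-dimensional Ising model [1].

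### A. Continuation to the cut plane

We use the following case of Nevanlinna's representation [17]. Suppose $h$ is holomorphic on $\mathcal D$, real on $(-R,\infty)$, zero at the origin, and satisfies $0\le\operatorname{Im}h\le\pi$ in the upper half-plane. Then

$$h(z)=\frac1\pi\int_R^\infty\frac{z}{x+z}\,\operatorname{Im}h(-x+i0)\,\frac{dx}x. \tag{17}$$

In particular,

$$|h(z)|\le h'(0)\,M(z),\qquad M(z)=\sup_{x\ge R}\left|\frac{xz}{x+z}\right|,$$

and $M$ is locally bounded on $\mathcal D$.

Consider the iterates (4) in the original variables, with the principal logarithm:

$$L^{(0)}=0,\qquad L^{(k+1)}=\log\big(1+zwe^{-KL^{(k)}}\big).$$

We claim that each $L^{(k)}$ is holomorphic on $\mathcal D$, real on $(-R,\infty)$, and satisfies

$$|L^{(k)}|\le w\,M(z),\qquad 0\le\operatorname{Im}L^{(k)}<\arg z\quad\text{for }\operatorname{Im}z>0. \tag{18}$$

Assume this for some $k$. If $\operatorname{Im}z>0$, then $0\le\operatorname{Im}KL^{(k)}<\arg z$, because $K>0$ and $\int K=1$. So $zwe^{-KL^{(k)}}$ has argument in $(0,\arg z]$. Adding 1 lowers this argument strictly and keeps it positive. The lower half-plane follows by conjugation.

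On the real axis, $1+zwe^{-KL^{(k)}}$ is clearly positive for $z\ge0$. For $-R<z<0$ it is at least $1-y>0$, by the proof of Lemma 1 with $\bar u=u$. Hence $L^{(k+1)}$ is holomorphic on $\mathcal D$ and (17) applies to it. Its derivative at the origin is $w$, which completes the induction.

The Taylor coefficients of the iterates stabilise. By (18) and Vitali's theorem, $L^{(k)}(\theta,\cdot)$ converges on $\mathcal D$ for each $\theta$. By dominated convergence the limit solves (1), and both $g\in\mathcal B$ and $F$ are holomorphic on $\mathcal D$.

For $z>0$ this is the only real bounded solution. Indeed, on bounded sets of real $g$ the map $g\mapsto K\log(1+zwe^{-g})$ has Lipschitz constant less than 1.

### B. Values on the cut

Let $\operatorname{Im}z>0$ and put $Y=zwe^{-g}$, so that $Q=-Y/(1+Y)$. The function $\ell=\operatorname{Im}L$ is positive by the open mapping theorem. We have

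$$\arg Y=\arg z-K\ell,\qquad\sin\ell=|Q|\sin(\arg Y).$$

**A uniform estimate.** Where $|Q|>1$ we have $\arg Y>\pi/2$, and so

$$\sin(\arg Y)\ge\frac2\pi(\pi-\arg Y)\ge\frac2\pi K\ell .$$

At such a point of a unit interval $I$ it follows that $\ell\ge\frac2\pi K(1)\,|Q|\int_I\ell$. Integrating over these points and cancelling $\int_I\ell$, we obtain

$$\int_I|Q|\,d\theta\le1+\frac{\pi}{2K(1)}. \tag{19}$$

Since $-\operatorname{Re}L=\log|1+Q|\le|Q|$, this implies $\operatorname{Re}g\ge-C_0$ for an absolute constant $C_0$. Hence

$$|Y|\le e^{C_0}|z|\,w. \tag{20}$$

Now keep $z$ bounded. Then $|L|\le C(1+|Q|)$, so $|g|+|g'|\le C$, and $Y$ is uniformly Lipschitz in $\theta$. By (19), the function $|1+Y|^{-1}=|1+Q|$ has bounded integrals over unit intervals. Together these facts force $|1+Y|$ to be bounded away from zero. Consequently $|L|\le Cw$, uniformly up to the real axis.

**Passage to the limit.** Let $z_k\to-x$ from above, with $x>R$. By the Arzelà-Ascoli theorem and the bound $|L|\le Cw$, a subsequence of $(g,L)$ converges uniformly. The limit solves (1) at $z=-x$, with $0\le\ell\le\pi$.

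If $\ell$ vanished identically, Lemma 1 with $\bar u=-L$ would give $x\le R$. Also $\ell\to0$ at infinity. Hence $0<K\ell<\pi$, so $\operatorname{Im}Y>0$ and $\operatorname{Im}Q<0$ at every $\theta$. In particular (1) is holomorphic in $(z,g)$ near this solution.

Its linearisation $f\mapsto f-K(Qf)$ is injective. Indeed, $f=K(Qf)$ implies

$$\int\overline Q\,|f|^2=\int\overline{Qf}\;K(Qf)\in\mathbb R,$$

which forces $f=0$. By compactness and the implicit function theorem, there is a locally unique holomorphic solution in a disc around $-x$. It agrees with $g$ near $z_k$ for large $k$ in the subsequence, and hence on the upper half-disc.

Thus $F$ continues analytically from above through every $-x<-R$. The function

$$\mathcal N(x)=\frac1\pi\operatorname{Im}F(-x+i0)=\int\frac{d\theta}{2\pi^2}\cosh\theta\;\ell(\theta,-x+i0)$$

is real-analytic and strictly positive. Applying (17) to $L(\theta,\cdot)$ and integrating over $\theta$ gives the first equality in (15).

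From $\ell\le\pi\min(1,|Y|)$ and (20) we get $\mathcal N(x)=O(\log x)$ at infinity. From (8) we get $\mathcal N(R+)=0$ and (16). An integration by parts gives the second equality in (15). This proves Theorem 3. ∎

### C. The density at high temperature

For $h(z)=\log\frac{1+\sqrt{1+4z}}2$, the Taylor coefficients of (17) read

$$\frac1\pi\int_{1/4}^\infty\frac{\arctan\sqrt{4x-1}}{x^{n+1}}\,dx=\frac1{2n}\binom{2n}n .$$

On the other hand, (15) gives $f_n=\int\mathcal N(x)\,x^{-n-1}dx$. So the numbers $\beta f_n$ are the moments of the positive measure $\beta\mathcal N(x)x^{-2}dx$ in the variable $1/x\in[0,4]$. On a compact interval, convergence of moments implies weak convergence. Hence (14) yields, in the sense of distributions,

$$\lim_{\beta\to0}\beta\,\eta(x)=\frac{\arctan\sqrt{4x-1}}{\pi^2x},\qquad x>\frac14 .$$

This limiting density vanishes at its edge with exponent $+1/2$, although at every $\beta>0$ the density diverges with exponent $-1/2$.

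## VII. Other integrable quantum field theories

Consider finitely many species with masses $0<m_1\le m_2\le\dots$, fermionic TBA equations and a common fugacity. Suppose the amplitudes are

$$S_{ab}(\theta)=\pm\prod_{\alpha\in\mathcal A_{ab}}\frac{\sinh\frac12(\theta+i\pi\alpha)}{\sinh\frac12(\theta-i\pi\alpha)},$$

where each $\mathcal A_{ab}=\mathcal A_{ba}$ is a non-empty finite list of numbers in $(0,1)$. This class includes the scaling three-state Potts model and the critical Ising model in a magnetic field [2,3]. The kernels are

$$K_{ab}(\theta)=\frac1{2\pi}\sum_{\alpha\in\mathcal A_{ab}}\frac{\sin\pi\alpha}{\cosh\theta-\cos\pi\alpha},$$

and we set $k=\max_a\sum_b\int K_{ab}$.

**Theorem 4.** *For these theories the expansion (8) and Theorem 1 hold. The radius satisfies*

$$\frac{k^k}{(k+1)^{k+1}}\le e^{-\beta m_1}R(\beta)<1,\qquad\lim_{\beta\to\infty}e^{-\beta m_1}R(\beta)=1 .$$

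*Proof.* Regard all functions as depending on $(\theta,a)$, and include the sum over species in integrals and convolutions. Put $w_a=e^{-\beta m_a\cosh\theta}$, insert the factor $m_a$ in (2) and (8), and define $R$ from the series $\sum_av_a(0,t)$.

Each $K_{ab}$ is positive, even, integrable and decreasing in $|\theta|$, with $|K'_{ab}|\le AK_{ab}$, and the matrix of kernels is symmetric. These are the properties used in Section III. In (6) we keep only the diagonal term of (5), which gives $\int_0^1Q_{*a}\le1/K_{aa}(1)$ for each $a$.

The normalisation $\int K=1$ entered Section III only through the trial function $\log2$. Replacing it by $\bar u_a=\log(1+1/k)$ gives the stated lower bound. The upper bound is $y_{*1}(0)<1$ together with $v_*>0$. Section IV then applies unchanged.

Finally, for fixed $0<c<1$ take $\bar u_a=-\log(1-ce^{\beta m_1}w_a)$. Then $K\bar u\to0$ uniformly as $\beta\to\infty$, and Lemma 1 gives $\liminf e^{-\beta m_1}R\ge c$. Letting $c\to1$ completes the proof. ∎

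## VIII. Conclusions

The zeros of the truncated partition function of the Yang-Lee model are governed by a single square-root branch point at $z=-R(\beta)$. They fill the circle through this point, although every other point of that circle is regular for the pressure. The radius is given by the variational formula (12) and decreases to $1/4$ at infinite temperature. The only obstruction to analytic continuation is the cut on the negative axis, whose density reproduces the pressure at all fugacities in the cut plane.

Two questions remain open. First, we have proved that the integrated density $\mathcal N$ is positive everywhere, and that $\eta$ is positive near the edge and has a positive high-temperature limit. We have not proved that $\eta\ge0$ on the whole cut. Second, our results concern the TBA partition function (2), and we have not shown that the zeros of the finite-volume sum over states condense with density $\eta$. A positive answer to the second question would settle the first.

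## Appendix A. The Weierstrass profile

**The minimum of $E_4$.** Regard $E_4$ as a function of $\tau$, with $q=e^{2\pi i\tau}$. Its modular transformation law gives

$$E_4\big(\tfrac12+iy\big)=(2y)^{-4}E_4\big(\tfrac12+\tfrac{i}{4y}\big),\qquad E_4\big(\tfrac{1+i}2\big)=-4E_4(i)<0 .$$

Thus $E_4$ tends to $+\infty$ as $q\to-1$, is negative at $q=-e^{-\pi}$, and equals 1 at $q=0$. It has a negative minimum $-e_*$ at some $q_*\in(-1,0)$, where $\partial_qE_4=0$.

**The function $\phi$.** Let $\wp$ be the Weierstrass function with periods $2$ and $2\tau$, for which $g_2=\pi^4E_4/12$. Define

$$\phi_q(s)=6\wp(s+1)=\frac{3\pi^2}{2}\left[\frac1{\cos^2(\pi s/2)}-\frac13+8\sum_{n\ge1}\frac{nq^n}{1-q^n}\big(1-(-1)^n\cos\pi ns\big)\right].$$

For real $q$ this is real, even and smooth on $(-1,1)$. The equation $\wp''=6\wp^2-g_2/2$ and the Laurent series of $\wp$ give

$$\phi_q''=\phi_q^2-\frac{\pi^4}4E_4(q),\qquad\phi_q=\frac6{d^2}+\frac{3g_2}{10}\,d^2+O(d^4).$$

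We take $\phi=\phi_{q_*}$.

**The function $\psi$.** Let $\psi=\partial_q\phi_q$ at $q=q_*$. It is even, and it is not identically zero, as its first Fourier coefficient shows. Since $\partial_qE_4=0$ at $q_*$, it satisfies $\psi''=2\phi\psi$ and is analytic and $O(d^4)$ at the endpoints. The indicial equation $n(n-1)=12$ shows that its leading power is exactly $d^4$.

The function $\phi'$ solves the same linear equation and grows as $d^{-3}$, so its Wronskian with $\psi$ is a non-zero constant. Since $\phi''>0$, we have $\phi'>0$ on $(0,1)$. Hence $\psi/\phi'$ is strictly monotonic there and tends to zero at $s=1$, so $\psi$ has no zero in $(0,1)$. Also $\psi(0)\neq0$, because $\psi'(0)=0$. We can therefore rescale $\psi$ to be positive with integral 1.

Finally, $\psi\phi'-\psi'\phi=O(d)$, so integration by parts gives

$$\int\psi\,(\phi^2+\kappa)=\int\psi\phi''=\int\psi''\phi=2\int\psi\phi^2 .$$

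This completes (13).

## Appendix B. Cluster coefficients at high temperature

Induction in (3) shows that

$$u_n(\theta)=\int\prod_{i=1}^nw(\theta+s_i)\,d\nu_n(s),$$

where $\nu_n$ is a finite positive measure on $\mathbb R^n$ which does not depend on $w$. This is a form of the tree expansion [8]. To find the total mass, set $w\equiv1$. Then (3) becomes $e^{-u}(1-e^{-u})=t$, so

$$u=-\log\frac{1+\sqrt{1-4t}}2,\qquad\nu_n(\mathbb R^n)=\frac1{2n}\binom{2n}n .$$

The formal series $\dot u=t\,\partial_tu$ and $\hat u=-\partial_\beta u$ satisfy

$$\dot u=Q\,(1+K\dot u),\qquad\hat u=Q\,(\cosh\theta+K\hat u).$$

Hence $\dot u\,(\cosh\theta+K\hat u)=\hat u\,(1+K\dot u)$. After integration the terms containing $K$ cancel by symmetry, leaving

$$2\pi nf_n=-\partial_\beta\int u_n\,d\theta .$$

Let $\mu>0$ be defined by $\mu^2=\sum_{i,j}\cosh(s_i-s_j)$, and let $\mathsf K_0,\mathsf K_1$ be the modified Bessel functions. Then $\int u_n\,d\theta=2\int\mathsf K_0(\beta\mu)\,d\nu_n$, and therefore

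$$\beta f_n=\frac1{\pi n}\int\beta\mu\,\mathsf K_1(\beta\mu)\,d\nu_n .$$

Since $x\,\mathsf K_1(x)\le1$ and $x\,\mathsf K_1(x)\to1$ as $x\to0$, dominated convergence gives (14).

## References

[1] C. N. Yang and T. D. Lee, Phys. Rev. 87 (1952) 404; T. D. Lee and C. N. Yang, Phys. Rev. 87 (1952) 410.

[2] Al. B. Zamolodchikov, Nucl. Phys. B 342 (1990) 695.

[3] T. R. Klassen and E. Melzer, Nucl. Phys. B 338 (1990) 485; Nucl. Phys. B 350 (1991) 635.

[4] M. E. Fisher, Phys. Rev. Lett. 40 (1978) 1610; J. L. Cardy, Phys. Rev. Lett. 54 (1985) 1354.

[5] J. L. Cardy and G. Mussardo, Phys. Lett. B 225 (1989) 275.

[6] G. Mussardo, R. Bonsignori and A. Trombettoni, *Yang-Lee zeros of the Yang-Lee model*, J. Phys. A 50 (2017) 484003, arXiv:1708.06444.

[7] A. Fring, C. Korff and B. J. Schulz, arXiv:hep-th/9902011; L. Hilfiker and I. Runkel, arXiv:1708.00001.

[8] I. Kostov, D. Serban and D.-L. Vu, *TBA and tree expansion*, arXiv:1805.02591.

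[9] N. Brizio, T. Morone, N. Primi and R. Tateo, arXiv:2511.03791.

[10] S.-N. Lai and M. E. Fisher, J. Chem. Phys. 103 (1995) 8144.

[11] K. Taradiy, A. Motornenko, V. Vovchenko, M. I. Gorenstein and H. Stoecker, Phys. Rev. C 100 (2019) 065202.

[12] R. Jentzsch, Acta Math. 41 (1918) 219; G. Szegő, Sitzungsber. Berl. Math. Ges. 21 (1922) 59.

[13] P. Flajolet and R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press (2009), Chapter VII (the Drmota-Lalley-Woods theorem).

[14] O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. 25 (1972) 190.

[15] J. Bouttier, P. Di Francesco and E. Guitter, *Random trees between two walls: exact partition function*, arXiv:cond-mat/0306602.

[16] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV*, Academic Press (1978), Section XIII.12.

[17] W. F. Donoghue, *Monotone Matrix Functions and Analytic Continuation*, Springer (1974), Chapter II.
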